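\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rSL}{\mathrm{SL}}
\newcommand{\rGL}{\mathrm{GL}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qdet}{\mathrm{det}_q}

\title{\bf Quantum principal bundles\\ on projective spaces via the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
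\maketitle

\begin{abstract}
We give a short proof of the theorem of Aschieri, Fioresi and Latini that $\cO_q(\rSL_n)$ is the total space of a locally trivial quantum principal bundle on quantum projective space. Each trivialization is a relabelling of columns conjugated by the antipode. We also revisit their construction of the underlying sheaves on a general quotient $G/P$.
\end{abstract}

\tableofcontents

\section{Introduction}

A projective variety has too few global functions for a principal bundle on it to be described by one Hopf-Galois extension. Aschieri, Fioresi and Latini \cite{afl} therefore define a quantum principal bundle as a sheaf of comodule algebras which is {\sl locally} cleft. Their main result comes in two steps. For a quantization of $G\to G/P$, Ore localizations of $\cO_q(G)$ give a sheaf whose coinvariants are the projective localizations of the homogeneous coordinate ring. This sheaf is a quantum principal bundle provided it is locally cleft \cite[Theorem 4.8]{afl}. For $\rSL_n\to\bP^{n-1}$ all the hypotheses hold, and the sheaf is even locally trivial \cite[Proposition 5.7, Theorem 5.9]{afl}. (Our references and comments concern the arXiv version.)

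The difficulty lies in local triviality. In \cite{afl} the generators of $\cO_q(P)$ are sent to the entries of a matrix obtained by Gaussian elimination. The Manin relations for these entries are checked case by case from the commutation rules of quantum minors. The quantum determinant is then computed by expansion and reordering, and the checks are repeated on the other charts. \v{S}koda's earlier trivializations for the Borel subgroup \cite{sk1} also rest on Gauss decompositions and calculations with quantum minors. The framework of \cite{afl} is developed further in \cite{aflw,flp,akl}; we know of no later proof that avoids such calculations.

Our proof needs none of them. A matrix in $P$ is determined by its last $n-1$ columns, and likewise $\cO_q(P)$ is the algebra of $n\times(n-1)$ quantum matrices with one minor inverted. Any $n-1$ columns of the generating matrix of $\cO_q(\rSL_n)$ form such a quantum matrix. If $\varphi_k$ denotes the choice of all the columns except the $k$-th, the trivialization on the $k$-th chart is
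$$
j_k=S\circ\varphi_k\circ S^{-1},
$$
where $S\circ\varphi_k$ is extended to the localization. The Manin relations hold because we take a submatrix, and the determinant relation becomes the cofactor formula for the antipode $S$.

Conjugating the inclusion of a square corner by matrix inversion is a known device. For Yangians it is used by Nazarov and Tarasov \cite{nt} and by Brundan and Kleshchev \cite[\S 4]{bk}, and for quantum affine algebras by Hopkins and Molev \cite[\S 3]{hm}; see also \cite{kl} for quantum minors. What we add is the use of a {\sl rectangular} submatrix, which captures the whole parabolic subgroup and treats all the charts alike.

\medskip
The paper is organized as follows.

In Section \ref{def-sec} we recall the definitions.

In Section \ref{sheaf-sec} we construct the sheaves for a general $G/P$. Theorem \ref{general} is \cite[Theorem 4.8]{afl} with two qualifications. First, the values prescribed there on all the intersections of charts can be inconsistent (Example \ref{counter}). Our sheaves always exist, and they are those of \cite{afl} whenever the latter exist. Second, to describe generators of the coinvariants we assume a linear form of the Ore condition, which the proof in \cite{afl} also uses.

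In Section \ref{proj-sec} we prove the theorem on quantum projective space, Theorem \ref{main}, at full strength and with no qualification. It holds for $q$ an indeterminate or any nonzero complex number. We include proofs of the Ore condition and of the description of the homogeneous coordinate ring, which \cite{afl} quotes from elsewhere. Only textbook facts on quantum matrices are used.

\section{Quantum principal bundles}\label{def-sec}

The ground ring $\Bbbk$ is a field, or the ring of Laurent polynomials in $q$ over a field. In both cases torsion-free modules are flat. Let $H$ be a Hopf algebra and $A$ a right $H$-comodule algebra. We write $\delta(f)=f_{(0)}\otimes f_{(1)}$ for the coaction and $A^{\co H}=\{f\mid\delta(f)=f\otimes1\}$.

\begin{definition}
The extension $A^{\co H}\subset A$ is \textit{cleft} if there is a convolution invertible comodule map $j:H\to A$. It is \textit{trivial} if there is a comodule algebra map $j:H\to A$.
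\end{definition}

Trivial extensions are cleft, since $j\circ S$ is a convolution inverse of $j$.

\begin{definition}[\cite{afl}]\label{qpb}
Let $\cO_M$ be a sheaf of algebras on a space $M$. A sheaf $\cF$ of $H$-comodule algebras is a \textit{quantum principal bundle} over $(M,\cO_M)$ if $M$ is covered by open sets $U$ such that $\cF(U)^{\co H}=\cO_M(U)$ and $\cO_M(U)\subset\cF(U)$ is cleft. It is \textit{locally trivial} if these extensions are trivial.
\end{definition}

By an \textit{Ore set} we mean a multiplicative set for which the ring of right fractions exists. We shall use its universal property: an algebra map or anti-algebra map that makes the denominators invertible extends uniquely to the fractions.

\section{Sheaves on parabolic quotients $G/P$}\label{sheaf-sec}

Let $H$ be flat over $\Bbbk$, let $g\in H$ be grouplike, and put
$$
R_r=\{f\in A\mid\delta(f)=f\otimes g^r\},\qquad R=\textstyle\sum_{r\geq0}R_r .
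$$
Fix finitely many elements $d_i\in R_1$, $i\in\cJ$. For $I\subset\cJ$ let $S_I$ be the set of monomials in the $d_i$, $i\in I$. We assume that each $S_I$ is Ore and define
$$
A_I=AS_I^{-1},\qquad
B_I=\{fm^{-1}\mid m\in S_I\text{ of length }r,\ f\in R_r,\ r\geq0\}.
$$
Thus $B_I$ consists of the fractions of degree zero: it is the \textit{projective localization} of $R$. Finally, let $M=\bigcup_{i\in\cJ}U_i$ carry the topology generated by the subsets $U_i$, and put $U_I=\bigcap_{i\in I}U_i$.

\begin{observation}
This includes the setting of \cite[Theorem 4.8]{afl}. There $\pi:A=\cO_q(G)\to H=\cO_q(P)$ is a quotient of torsion-free Hopf algebras, $\delta=(\id\otimes\pi)\Delta$, and $g=\pi(d)$ for a quantum section $d$. The $d_i$ are taken among the degree one generators of $R=\tilde\cO_q(G/P)$, and $U_i\subset G/P$ is the set where the classical limit of $d_i$ does not vanish. The iterated localizations assumed there are rings of right fractions for the sets $S_I$, so these sets are Ore.
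\end{observation}

\begin{proposition}\label{coinv}
The coaction extends uniquely to $A_I$, the natural maps $A_I\to A_J$, $I\subset J$, are comodule algebra maps, and $A_I^{\co H}=B_I$.
\end{proposition}

\begin{proof}
If $m\in S_I$ has length $r$, then $\delta(m)=m\otimes g^r$ is invertible in $A_I\otimes H$. The universal property gives the first two claims, and clearly $B_I\subset A_I^{\co H}$. Conversely, let $fm^{-1}$ be coinvariant. Then $\delta(f)-f\otimes g^r$ vanishes in $A_I\otimes H$, which is the localization of the right $A$-module $A\otimes H$. It is therefore killed by some $m'\in S_I$, say of length $s$. Hence $fm'\in R_{r+s}$ and $fm^{-1}=(fm')(mm')^{-1}\in B_I$.
\end{proof}

For $x\in M$ let $I(x)=\{i\mid x\in U_i\}$, so that $U_{I(x)}$ is the smallest open set containing $x$. For $U$ open define
$$
\cF(U)=\Big\{(f_x)\in\prod_{x\in U}A_{I(x)}\ \Big|\ f_x\mapsto f_y\text{ whenever }I(x)\subset I(y)\Big\},
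$$
and define $\cO_M(U)$ in the same way from the algebras $B_{I(x)}$.

\begin{theorem}\label{general}
With the above notation:
\begin{enumerate}
\item $\cF$ is a sheaf of $H$-comodule algebras and $\cO_M$ is a sheaf of algebras. For $I=I(x)$ we have $\cF(U_I)=A_I$ and $\cO_M(U_I)=B_I$. Any sheaf extending the assignment $U_I\mapsto A_I$, respectively $U_I\mapsto B_I$, with the natural restrictions, coincides with $\cF$, respectively $\cO_M$.
\item $\cF^{\co H}=\cO_M$. Hence $\cF$ is a quantum principal bundle over $(M,\cO_M)$ as soon as it is locally cleft.
\item If $R_r=(R_1)^r$ for all $r$ and $d_iR_1\subset R_1d_i$, then $B_i$ is generated by $R_1d_i^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $I(x)\subset I(y)$, every open set containing $x$ contains $y$. So the conditions defining $\cF$ and $\cO_M$ are local, and both are sheaves. The algebra $\cF(U)$ is the limit of a finite diagram of comodule algebras, and it is a comodule algebra because $H$ is flat. A section over $U_{I(x)}$ is freely determined by its component $f_x$. The sets $U_{I(x)}$ form a basis, which gives uniqueness.

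(2) is Proposition \ref{coinv}, applied to each component.

(3) For $f_1,\dots,f_r\in R_1$ we have $f_1\cdots f_rd_i^{-r}=\prod_{s=1}^r d_i^{\,s-1}f_sd_i^{-s}$, and each factor lies in $R_1d_i^{-1}$.
\end{proof}

The inclusion $d_iR_1\subset R_1d_i$ is the form in which the Ore condition is invoked in the proof of \cite[Proposition 4.7]{afl}. We do not know whether (3) holds in their setting without it. The restriction to $I=I(x)$ in (1) cannot simply be dropped.

\begin{example}\label{counter}
Take the constant quantization $A=\cO(\rSL_2)\otimes\C[q,q^{-1}]$, the upper Borel subgroup and $d=a_{11}^2$. Choose
$$
d_1=a_{11}^2,\qquad d_2=a_{21}^2,\qquad d_3=a_{11}a_{21}+(q-1)a_{11}^2 .
$$
All Ore conditions hold, and $U_{\{1,2\}}=U_{\{1,2,3\}}$. But $d_3$ vanishes at $q=2$, $a_{11}=1$, $a_{21}=-1$, so it is not invertible in $A_{\{1,2\}}$. Thus $A_{\{1,2\}}\to A_{\{1,2,3\}}$ is not an isomorphism, and $U_I\mapsto A_I$ does not define a sheaf.
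\end{example}

\section{The bundle on quantum projective space}\label{proj-sec}

From now on $n\geq2$, and either $\Bbbk=\C[q,q^{-1}]$ or $\Bbbk=\C$ with $q\neq0$. Latin matrix indices run over $1,\dots,n$ and Greek ones over $2,\dots,n$.

\subsection{Quantum matrices}

The algebra $\cO_q(\rM_n)$ is generated by the entries of $T=(a_{ij})$ subject to the Manin relations: for $i<k$ and $j<l$,
$$
\begin{array}{ll}
a_{ij}a_{kj}=q^{-1}a_{kj}a_{ij},\qquad & a_{il}a_{kj}=a_{kj}a_{il},\\[.3em]
a_{ij}a_{il}=q^{-1}a_{il}a_{ij}, & a_{ij}a_{kl}-a_{kl}a_{ij}=(q^{-1}-q)a_{il}a_{kj},
\end{array}
$$
where the two relations on the left are imposed in every column and every row. The same relations define rectangular quantum matrices. We put
$$
\qdet=\sum_\tau(-q)^{-\ell(\tau)}a_{\tau(1)1}\cdots a_{\tau(n)n},\qquad
A=\cO_q(\rSL_n)=\cO_q(\rM_n)/(\qdet-1).
$$
We use the following standard facts, see \cite[Chapters 3--5]{pw} and \cite[I.2]{bg}.

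\begin{enumerate}
\item[(a)] $\qdet$ is central in $\cO_q(\rM_n)$.
\item[(b)] $A$ is a Hopf algebra with $\Delta(a_{ij})=\sum_la_{il}\otimes a_{lj}$ and
$$
S(a_{ij})=(T^{-1})_{ij}=(-q)^{j-i}\,T(j,i),\qquad S^2(a_{ij})=q^{2(j-i)}a_{ij},
$$
where $T(j,i)$ is the quantum minor omitting row $j$ and column $i$.
\item[(c)] The quantum matrix algebras and $A$ are domains. (The former are iterated skew polynomial rings over $\Bbbk$, and $A$ embeds in $\cO_q(\rGL_n)$ by dividing the first row by $\qdet$.)
\end{enumerate}

The quantum parabolic subgroup is the quotient Hopf algebra
$$
H=\cO_q(P)=A/(a_{21},\dots,a_{n1}).
$$
Its antipode is bijective by (b). We write $p_{ij}$ for the image of $a_{ij}$, so that $\delta(a_{ij})=\sum_la_{il}\otimes p_{lj}$. In the notation of Section \ref{sheaf-sec} we take
$$
g=p_{11},\qquad d_i=a_{i1}\in R_1,\qquad M=\bP^{n-1}(\C),\qquad U_i=\{z\mid z_i\neq0\}.
$$

\begin{lemma}\label{ore}
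Each $S_I$ is Ore in $A$, and $A_I=AS_{i_1}^{-1}\cdots S_{i_s}^{-1}$ for every ordering $i_1,\dots,i_s$ of $I$.
\end{lemma}

\begin{proof}
The element $x=d_k$ commutes up to a power of $q$ with every generator, except $a=a_{l\beta}$ with $l>k$. In that case $y=xa-ax=(q^{-1}-q)a_{k\beta}d_l$ satisfies $xy=q^{-2}yx$, and
$$
x^Na-ax^N=\textstyle\sum_{s=0}^{N-1}x^syx^{N-1-s}\in x^{N-1}A .
$$
So $ax^N\in x^{N-1}A$ for all generators $a$, and $fx^{N+\ell}\in x^NA$ for every $f$ of degree at most $\ell$ in the generators. This is the right Ore condition for the powers of $x$, and the left one is symmetric. Applying it to one factor at a time gives the condition for $S_I$, which suffices because $A$ is a domain. The last claim holds because the $d_i$ commute up to powers of $q$.
\end{proof}

\subsection{Local triviality}

Let $C$ be the algebra of $n\times(n-1)$ quantum matrices with generators $x_{i\beta}$. Let $D\in C$ be the quantum determinant of the lower square block $(x_{\alpha\beta})$.

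\begin{lemma}\label{rect}
The map $x_{i\beta}\mapsto p_{i\beta}$ identifies $C[D^{-1}]$ with $H$, and $D^{-1}$ with $p_{11}$.
\end{lemma}

\begin{proof}
Put $a_{\alpha1}=0$, $a_{11}=t$ and $a_{i\beta}=x_{i\beta}$ in the Manin relations. We are left with the relations of $C$ and with $tc=\sigma(c)t$ for $c\in C$, where the automorphism $\sigma$ multiplies the first row by $q^{-1}$. So $\cO_q(\rM_n)/(a_{\alpha1})$ is the skew polynomial ring $C[t;\sigma]$, and $\qdet$ becomes $tD=Dt$.

By (a) we have $cDt=Dtc=D\sigma(c)t$, that is, $cD=D\sigma(c)$. Hence the powers of $D$ are Ore in $C$, and $t=D^{-1}$ automatically satisfies $tc=\sigma(c)t$. Therefore $H=C[t;\sigma]/(Dt-1)=C[D^{-1}]$.
\end{proof}

\begin{proposition}\label{triv}
For each $k$ there is an $H$-comodule algebra map $j_k:H\to A_k=A[d_k^{-1}]$.
\end{proposition}

\begin{proof}
Let $w:\{2,\dots,n\}\to\{1,\dots,n\}\setminus\{k\}$ be the increasing bijection. The Manin relations depend only on the order of the indices, so
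$$
\varphi_k:C\to A,\qquad \varphi_k(x_{i\beta})=a_{i,w(\beta)},
$$
is an algebra map. By (b),
$$
S\varphi_k(D)=S\big(T(1,k)\big)=(-q)^{k-1}S^2(a_{k1})=(-q)^{1-k}d_k ,
$$
which is invertible in $A_k$. By Lemma \ref{rect}, $S\circ\varphi_k$ extends to an anti-algebra map $\psi:H\to A_k$, with
\begin{equation}\label{psi}
\psi(p_{i\beta})=S(a_{i,w(\beta)}),\qquad \psi(p_{11})=(-q)^{k-1}d_k^{-1}.
\end{equation}
Then $j_k=\psi\circ S^{-1}$ is an algebra map. Since $S$ reverses coproducts,
$$
\delta j_k(Sp_{i\beta})=\delta\big(Sa_{i,w(\beta)}\big)
=\sum_lS(a_{l,w(\beta)})\otimes S(p_{il})
=(j_k\otimes\id)\Delta(Sp_{i\beta}).
$$
The anti-algebra maps $\delta j_kS$ and $(j_k\otimes\id)\Delta S$ thus agree on $C$, hence on $H=C[D^{-1}]$. As $S$ is bijective, $j_k$ is a comodule map.
\end{proof}

\subsection{The base space}

It remains to identify $R=\tilde\cO_q(\rSL_n/P)$. Let $Q_r\subset R_r$ be the span of the monomials of length $r$ in the $d_i$.

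Give $a_{ij}$ the degree $e_i\in\Z^n$ for $j<n$, and $e_i-(e_1+\dots+e_n)$ for $j=n$. This grades $A$. The ordered monomials in the $d_i$ have distinct degrees, so they are linearly independent by (c). Hence
$$
\textstyle\bigoplus_rQ_r=\Bbbk\langle d_1,\dots,d_n\rangle/(d_id_j-q^{-1}d_jd_i,\ i<j)=\tilde\cO_q(\bP^{n-1}).
$$
Clearing denominators shows that the ordered Laurent monomials are linearly independent in $A_{\{1,\dots,n\}}$.

The next statement is known, see \cite{fi,cfg}. We deduce it from the trivialization. The idea of finding the coinvariants as a subalgebra stable under the adjoint action appears in \cite[\S 6]{sk1}.

\begin{proposition}\label{base}
$R_r=Q_r$ for all $r$, that is, $\tilde\cO_q(\rSL_n/P)=\tilde\cO_q(\bP^{n-1})$.
\end{proposition}

\begin{proof}
Fix $k$ and let $L_k\subset A_k$ be the subalgebra generated by the $d_id_k^{-1}$. It is spanned by the ordered Laurent monomials of total degree zero in which only $d_k$ may have a negative exponent.

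We claim that $TbT^{-1}$ has entries in $L_k$ for all $b\in L_k$. With $\Lambda=\mathrm{diag}(q,1,\dots,1)$, the Manin relations involving $d_i$ read
$$
(T\Lambda)_{lm}\,d_i=
\begin{cases}
d_i\,a_{lm} & l<i,\\
q\,d_i\,a_{im} & l=i,\\
d_i\,a_{lm}+(q-q^{-1})\,d_l\,a_{im} & l>i.
\end{cases}
$$
So $T\Lambda d_iT^{-1}=N_i$, where $N_i$ is lower triangular, with entries in $Q_1$ and with diagonal entries $d_i$ or $qd_i$. In particular $N_kd_k^{-1}$ is invertible as a matrix over $L_k$, and
$$
T\,d_id_k^{-1}\,T^{-1}=(N_id_k^{-1})(N_kd_k^{-1})^{-1}
$$
has entries in $L_k$. The claim follows, because $b\mapsto TbT^{-1}$ is an algebra map.

Now define $E:A\to A_k$ by $E(f)=f_{(0)}\psi(f_{(1)})$. Then $E(1)=1$ and $E(a_{il}f)=\sum_ma_{im}E(f)\psi(p_{ml})$. By \eqref{psi} this says
$$
E(a_{i1}f)=(-q)^{k-1}d_i\,E(f)\,d_k^{-1},\qquad
E(a_{i\beta}f)=\big(T\,E(f)\,T^{-1}\big)_{i,w(\beta)} .
$$
By induction on the length of monomials, $E(A)\subset L_k$.

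If $f\in R_r$, then $E(f)=f\psi(p_{11})^r$ is a unit multiple of $fd_k^{-r}$, so $f\in L_kd_k^r$. This holds for both $k=1$ and $k=2$. Hence no negative exponent occurs in the Laurent expansion of $f$, and $f\in Q_r$.
\end{proof}

We can now collect the results.

\begin{theorem}\label{main}
The assignment
$$
U_I\mapsto\cF(U_I)=\cO_q(\rSL_n)S_{i_1}^{-1}\cdots S_{i_s}^{-1},\qquad I=\{i_1,\dots,i_s\},
$$
defines a locally trivial quantum $\cO_q(P)$-principal bundle on $\rSL_n(\C)/P=\bP^{n-1}(\C)$. The structure sheaf $\cF^{\co\cO_q(P)}$ of the base is given by the projective localizations of $\tilde\cO_q(\rSL_n/P)=\tilde\cO_q(\bP^{n-1})$. Its sections over $U_k$ are generated by the elements $a_{i1}a_{k1}^{-1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{rect} and (c), $H$ is torsion-free, hence flat. Together with Lemma \ref{ore} this allows us to apply Theorem \ref{general}. Every nonempty $I$ equals $I(z)$, where $z$ has coordinates $1$ on $I$ and $0$ elsewhere. So $\cF(U_I)=A_I$ and $\cF(U_I)^{\co H}=B_I$ for all such $I$. Proposition \ref{base} identifies $R$ and gives the hypotheses of Theorem \ref{general}(3). Local triviality is Proposition \ref{triv}.
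\end{proof}

\begin{remark}
The algebra of global sections $\bigcap_kA_k$ is $\cO_q(\rSL_n)$. Indeed, if $fd_k^N\in A$ for all $k$, then $fQ_r\subset A$ for $r=nN$. For $h=d_1^r$ we have $\Delta(h)\in A\otimes Q_r$, so $1=h_{(2)}S^{-1}(h_{(1)})\in Q_rA$. Hence $f\in A$.
\end{remark}

\begin{remark}
The formulas of Gaussian elimination now follow. Put $s_{il}=a_{il}-a_{i1}a_{k1}^{-1}a_{kl}$. Then
$$
j_k(p_{1l})=(-q)^{1-k}a_{kl},\qquad j_k(p_{\alpha l})=s_{w(\alpha),l}.
$$
In fact, by \eqref{psi} the right-hand sides form a left inverse of the matrix $(\psi(p_{ij}))$, whose inverse is $(j_k(p_{ij}))$.

For $k=1$ this is the map of \cite[Proposition 5.6]{afl}. For general $k$, row $k$ moves to the top and the other rows keep their order, whereas \cite[Proposition 5.7]{afl} exchanges rows $1$ and $k$. The difference matters when $k\geq3$ and $q^2\neq1$. We then have $s_{1\beta}s_{2\beta}=q^{-1}s_{2\beta}s_{1\beta}$, while the exchange would require $q$ in place of $q^{-1}$.
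\end{remark}

\end{document}
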